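\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{(\!(#1,#2)\!)}

\title[The large-gain criterion for projectional nudging]
{The Large-Gain Criterion for Projectional Data Assimilation:
Harmonic and Non-Harmonic Regimes}
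\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when large-gain nudging by one scalar projection \(u\cdot m\)
synchronizes the two-dimensional Navier--Stokes equations on the torus.  For
every measurable unit field \(m\), uniform exponential synchronization from
bounded sets of initial errors is equivalent to exponential stability of a
linear equation on the invisible currents.  For smooth \(m\), this holds for all
reference flows, however large, if and only if the direction angle of \(m\) is
harmonic in the interior of the set filled by closed orbits of \(m^\perp\).
Otherwise there is a smooth time-periodic flow for which every large gain fails
from generic initial data.  If all orbits are closed and \(m\) is not constant,
this flow can be chosen steady.  In Gantumur's synchronization theorem, the
adapted covering is therefore unnecessary, while the shear-defect condition
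cannot be dropped for any nonconstant smooth field covered by that theorem.  An
exact threshold for Kolmogorov flow shows that the latter condition is sharp up
to a constant.  The results hold for exact and Type-I observations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In continuous data assimilation, a model solution \(v\) is relaxed toward
partial measurements of an unknown solution \(u\).  Azouani, Olson, and Titi
\cite{AOT} proved that coarse velocity data suffice for the two-dimensional
Navier--Stokes equations, and Farhat, Lunasin, and Titi \cite{FLT} reduced the
data to one Cartesian component.  Gantumur \cite{G} replaced this component by
the projection \(u\cdot m\) on a variable unit field \(m\) on the torus.  With
\(e=v-u\), \(r=e\cdot m\), and gain \(\mu\), the error then obeys
\begin{equation}\label{eq:intro}
 \frac12\frac{d}{dt}|e|^2+\nu\|e\|^2+\mu|r|^2=-b(e,u,e).
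\end{equation}
The difficulty comes from \emph{invisible currents}, the solenoidal fields with
\(r=0\).  Synchronization is proved in \cite{G} in two cases.  In the
\emph{kernel-free} case there are no invisible currents.  In the \emph{regular
resonant} case, the orbits of \(n=m^\perp\) are closed and are straightened by a
finite covering, and one assumes that
\begin{equation}\label{eq:small}
 K_m\,\sup_t|u(t)|\,\|\mathcal A_m\|_{L^\infty}\le\frac\nu4,
 \qquad \mathcal A_m:=(n\cdot\nabla)n-(\nabla\cdot n)n,
\end{equation}
where \(K_m\) depends on the covering and \(\mathcal A_m\) is the \emph{shear
defect}.  Unless \(m\) is constant, this bounds the Reynolds number.  The
classification of the remaining fields is posed as a problem in \cite{G}.

We replace these sufficient conditions by necessary and sufficient ones.  Any
two invisible currents are pointwise parallel, so the Navier--Stokes
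nonlinearity drops out when the error equation is restricted to them.  For every
measurable \(m\), stability of the resulting \emph{linear} equation is equivalent
to large-gain synchronization from bounded sets of initial errors
(Theorem~\ref{thm:criterion}).  Its energy form decides monotone convergence
from all initial data (Theorem~\ref{thm:monotone}).  The latter result contains
both regimes of \cite{G}.

For smooth \(m=(\cos\theta,\sin\theta)\) the criterion can be resolved
geometrically.  Let \(\Omega\) be the interior of the union of the closed orbits
of \(n\).  Our main result, Theorem~\ref{thm:main}, states that
\[
 \text{large gains synchronize every reference flow}
 \quad\Longleftrightarrow\quad
 \Delta\theta=0\ \text{ in }\Omega .
\]
Here forces may depend on time, and the gain may depend on bounds for the flow
and for the initial error.

In the \emph{harmonic regime}, the closed orbits in \(\Omega\) are streamlines
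of a potential flow.  The reduced equation then satisfies a maximum principle.
This gives synchronization at every Reynolds number, even though
\eqref{eq:intro} allows the error to grow initially whenever \(m\) varies in
\(\Omega\).

In the \emph{non-harmonic regime}, we construct a smooth time-periodic flow that
no large gain recovers from generic initial data.  For nonconstant smooth regular
resonant fields we construct a steady one, so the failure occurs with the
time-independent forces of \cite{G}.  Example~\ref{ex:kolmogorov} gives an exact
threshold for a Kolmogorov flow that attracts all solutions of the unnudged
equation.  Above that threshold, strong nudging destroys the convergence.

The passage to a constrained problem at high gain is an old idea, familiar in
control theory as zero dynamics \cite{BI}.  Conditional Lyapunov exponents have
been used to study synchronization since \cite{PC}; see \cite{IC} for
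two-dimensional turbulence.  Carlson, Farhat, Martinez, and Victor \cite{CFMV}
proved that nudging tends to the synchronization filter at infinite gain.  Del
Sarto and Priyasad \cite{DP} identified a limiting spectral gap for boundary
observations and derived a sufficient condition from it.  Our compactness lemma
adapts \cite[Lemma~6.1]{G}.  One step in the steady construction uses the
equation for the flow angle due to Hamel and Nadirashvili \cite{HN}; see
\cite{DN} for related rigidity theorems.

Section~\ref{sec:prelim} introduces the reduced equation, and
Section~\ref{sec:limit} proves the criteria for measurable fields.
Section~\ref{sec:geometry} reduces the smooth case to one space dimension.
Sections~\ref{sec:harmonic} and~\ref{sec:nonharmonic} treat the two regimes.
Section~\ref{sec:class} gives the classification and examples, and
Section~\ref{sec:conclusion} records what remains open.

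\section{Preliminaries and admissible observations}\label{sec:prelim}

\subsection{Periodic setting and reference solutions}

Fix \(\nu>0\) and let \(\T^2=(\R/2\pi\Z)^2\).  Let \(H\) and \(V\) be the
mean-zero solenoidal fields in \(L^2\) and \(H^1\), and let \(P_\sigma\) be the
orthogonal projection onto \(H\).  We write \((\cdot,\cdot)\) and \(|\cdot|\) for
the \(L^2\) product and norm, \(\ip z\phi=(\nabla z,\nabla\phi)\), and
\(\|z\|=|\nabla z|\), so that \(|z|\le\|z\|\) on \(V\).  In pointwise formulas,
\(|\cdot|\) is Euclidean length.  Set \(a^\perp=(-a_2,a_1)\),
\(\nabla^\perp\psi=(\nabla\psi)^\perp\), and
\(\omega_z=\partial_1z_2-\partial_2z_1\).  As usual, \(A=-\Delta\) and
\[
 \langle B(u,v),w\rangle=b(u,v,w)=\int_{\T^2}(u\cdot\nabla v)\cdot w\,dx .
\]
On \(V\) we have \(b(u,v,w)=-b(u,w,v)\), and Ladyzhenskaya's inequality gives
\begin{equation}\label{eq:lady}
 |b(e,u,e)|\le\frac\nu4\|e\|^2+\frac C\nu\|u\|^2|e|^2 .
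\end{equation}

A \emph{reference solution} is a strong solution \(u\in C([0,\infty);V)\) of
\[
 u_t+\nu Au+B(u,u)=f,\qquad f\in L^\infty(0,\infty;H).
\]
It is bounded in \(V\).  Any smooth steady or time-periodic field with values in
\(V\) is a reference solution, for a force of the same kind.  We denote by
\(\mathcal U_U\) the set of all measurable \(u:[0,\infty)\to V\) with
\(\|u(t)\|\le U\) almost everywhere.

\subsection{Exact and coarse feedback}

Let \(m\) be a measurable unit field, and let \(I\) be a bounded operator on
\(L^2(\T^2)\).  The nudged system is
\[
 v_t+\nu Av+B(v,v)=f-\mu P_\sigma\bigl[I\bigl((v-u)\cdot m\bigr)\,m\bigr].
\]
It has global strong solutions for data in \(V\) \cite[Theorem~A.1]{G}.

\begin{definition}[Admissible feedback]
The pair \((\mu,I)\) is \emph{admissible} if
\begin{equation}\label{eq:adm}
 \mu(Ir,r)\ge\frac\mu2|r|^2-\frac\nu4\|e\|^2
 \qquad\text{for all }e\in V,\quad r=e\cdot m.
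\end{equation}
\end{definition}

Exact observation, \(I=\Id\), is admissible for every \(\mu>0\).  For Lipschitz
\(m\), a Type-I operator, that is, one with
\(|\phi-I\phi|\le c_1h|\nabla\phi|\), is admissible when \(\mu h^2\le c\nu\) with
\(c=c(c_1,m)>0\) \cite[Lemma~7.1]{G}.  Below, ``for large gains'' means for all
admissible pairs with \(\mu\ge\mu_0\), where \(\mu_0\) does not depend on \(I\).

The error \(e=v-u\) solves the case \(\vartheta=1\) of
\begin{equation}\label{eq:error}
 e_t+\nu Ae+B(e,u)+B(u,e)+\vartheta B(e,e)=-\mu P_\sigma[(Ir)m],
 \qquad r=e\cdot m .
\end{equation}
The rescaled error \(e/\vartheta\) solves the general case, and \(\vartheta=0\)
is the linearization.  For \(u\in\mathcal U_U\) and data in \(H\), the standard
two-dimensional theory \cite{T} gives a unique weak solution.  By
\eqref{eq:lady} and \eqref{eq:adm},
\begin{equation}\label{eq:energy}
 \frac12\frac d{dt}|e|^2+\frac\nu2\|e\|^2+\frac\mu2|r|^2\le\Lambda|e|^2,
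 \qquad\Lambda=CU^2/\nu .
\end{equation}

\subsection{Invisible currents and the reduced equation}

Let
\[
 K=\{z\in V:\ z\cdot m=0\},
\]
let \(\Kb\) be its closure in \(H\), and let \(\Pi\) be the orthogonal projection
onto \(\Kb\).  Put \(c_u(z,\phi)=b(z,u,\phi)+b(u,z,\phi)\).

\begin{lemma}[Cancellation on invisible currents]\label{lem:cancel}
For \(z,\phi\in K\) and \(u\in V\),
\[
 b(z,z,\phi)=0,\qquad
 c_u(z,\phi)=\int_{\T^2}\omega_z\,u^\perp\cdot\phi\,dx .
\]
\end{lemma}

\begin{proof}
The identity \(z\cdot\nabla z=\frac12\nabla|z|^2+\omega_zz^\perp\) gives
\(b(z,z,\phi)=\int\omega_zz^\perp\cdot\phi\).  Polarization gives
\(c_u(z,\phi)=\int(\omega_zu^\perp+\omega_uz^\perp)\cdot\phi\).  Since \(z\) and
\(\phi\) are parallel, \(z^\perp\cdot\phi=0\) almost everywhere.
\end{proof}

The \emph{reduced equation} is the linear problem
\begin{equation}\label{eq:reduced}
 \frac d{dt}(z,\phi)+\nu\ip z\phi+c_u(z,\phi)=0
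 \quad\text{for all }\phi\in K,\qquad z\in L^2_{\rm loc}(K).
\end{equation}
By \eqref{eq:lady} and Lions' theorem, it has a unique solution
\(z(t)=S_u(t,s)z(s)\) for every \(z(s)\in\Kb\).  This solution is continuous in
\(\Kb\) and satisfies \eqref{eq:energy} with \(r=0\).

\section{Large-gain synchronization for measurable fields}\label{sec:limit}

\subsection{Compact observability modulo invisible currents}

\begin{lemma}\label{lem:obs}
Let \((\phi_i)\) be dense in \(K\).  For every \(\eta>0\) there is an integer
\(j\) such that
\[
 |e|^2\le\eta\|e\|^2+j|e\cdot m|^2+j\sum_{i\le j}(e,\phi_i)^2,
 \qquad e\in V.
\]
\end{lemma}

\begin{proof}
Otherwise there are \(e_j\) with \(|e_j|=1\) violating the \(j\)th inequality.  A
subsequence converges weakly in \(V\) and strongly in \(H\).  Its limit has norm
one, belongs to \(K\), and is orthogonal to every \(\phi_i\).  This is impossible.
\end{proof}

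\begin{proposition}[The large-gain limit]\label{prop:limit}
Fix \(U,R,T>0\).
\begin{enumerate}
\item[(i)] If \(u_j\in\mathcal U_U\) converges to \(u\) weak-\(*\) in
\(L^\infty(0,T;V)\) and \(z_j\rightharpoonup z_0\) in \(\Kb\), then
\(S_{u_j}(T,0)z_j\to S_u(T,0)z_0\) strongly in \(H\).
\item[(ii)] The solutions of \eqref{eq:error} satisfy
\[
 |e(T)-S_u(T,0)\Pi e(0)|\to0\qquad(\mu\to\infty),
\]
uniformly over admissible \(I\), \(u\in\mathcal U_U\), \(0\le\vartheta\le R\),
and \(|e(0)|\le1\).
\end{enumerate}
\end{proposition}

\begin{proof}
Take solutions \(e_j\) as in (ii), with \(\mu_j\to\infty\).  After extraction,
\(u_j\to u\) weak-\(*\) and \(e_j(0)\rightharpoonup e_0\).  We show that
\(e_j(T)\to S_u(T,0)\Pi e_0\).  The same argument with \(r_j=0\) and
\(\vartheta_j=0\) proves (i), and the two limits together give (ii).

By \eqref{eq:energy}, \(e_j\) is bounded in \(L^\infty H\cap L^2V\) and
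\(r_j\to0\) in \(L^2L^2\).  Thus a subsequence converges weakly in \(L^2V\) to
some \(z\in L^2K\).  For \(\phi\in K\) the feedback is orthogonal to \(\phi\), so
\begin{equation}\label{eq:tested}
 \frac d{dt}(e_j,\phi)=-\nu\ip{e_j}\phi-b(e_j,u_j,\phi)+b(u_j,\phi,e_j)
 +\vartheta_j\,b(e_j,\phi,e_j).
\end{equation}
The right side is bounded in \(L^2(0,T)\).  Hence \((e_j,\phi)\) converges
uniformly on \([0,T]\), and its limit is the continuous representative of
\((z,\phi)\).  Applying Lemma~\ref{lem:obs} to \(e_j-z\) and integrating in time,
we get \(e_j\to z\) in \(L^2H\), and by interpolation in \(L^2L^4\).  We may
therefore pass to the limit in \eqref{eq:tested}.  The last term disappears by
Lemma~\ref{lem:cancel}, so \(z(t)=S_u(t,0)\Pi e_0\).

Along a further subsequence, \(|e_j(t)|\to|z(t)|\) for almost every \(t\).  For
such \(t\), \eqref{eq:energy} gives
\(\limsup|e_j(T)|\le\ee^{\Lambda(T-t)}|z(t)|\).  Letting \(t\uparrow T\), we get
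\(\limsup|e_j(T)|\le|z(T)|\).  Also \((e_j(T),z(T))\to|z(T)|^2\), because
\(z(T)\in\Kb\).  Thus \(e_j(T)\to z(T)\).
\end{proof}

\subsection{Main convergence theorems}

In this subsection, \(\mathcal F\subset\mathcal U_U\) is any nonempty family of
reference solutions.  It may consist of a single flow.

\begin{theorem}[Criterion for exponential synchronization]\label{thm:criterion}
For every measurable unit field \(m\), the following are equivalent.
\begin{enumerate}
\item[(a)] There are \(C,\gamma>0\) such that
\(\|S_u(t,s)\|_{\mathcal L(\Kb)}\le C\ee^{-\gamma(t-s)}\) for all
\(u\in\mathcal F\) and \(t\ge s\ge0\).
\item[(b)] There are \(C',\gamma'>0\) such that, for every \(R\), large gains give
\begin{equation}\label{eq:decay}
 |v(t)-u(t)|\le C'\ee^{-\gamma'(t-s)}|v(s)-u(s)|,\qquad t\ge s\ge0,
\end{equation}
whenever \(u\in\mathcal F\) and \(|v(s)-u(s)|\le R\).
\item[(c)] Estimate \eqref{eq:decay} holds, with some fixed \(C',\gamma',R>0\),
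along some admissible sequence with \(\mu_j\to\infty\).
\end{enumerate}
Under \textup{(a)}, every \(\gamma'\in(0,\gamma)\) is allowed in \textup{(b)}.
\end{theorem}

\begin{proof}
Assume (a), and choose \(T\) with \(C\ee^{-\gamma T}<\ee^{-\gamma'T}\).  Apply
Proposition~\ref{prop:limit}(ii) to \(u(s+\cdot)\) and \(e(s+\cdot)/\vartheta\),
with \(\vartheta=|e(s)|\).  For large gains,
\[
 |e(s+T)|\le\ee^{-\gamma'T}|e(s)|\qquad\text{whenever }|e(s)|\le R.
\]
This can be iterated, and \eqref{eq:energy} controls the intermediate times.  We
obtain (b) with \(C'=\ee^{(\Lambda+\gamma')T}\).  Clearly (b) implies (c).  Under
(c), take \(e(s)\in K\) of norm \(R\) and let \(j\to\infty\) in \eqref{eq:decay}.
Proposition~\ref{prop:limit}(ii) then gives (a).
\end{proof}

\begin{theorem}[Criterion for monotone global synchronization]\label{thm:monotone}
Let \(m\) be a measurable unit field, and put
\[
 \gamma_*=\inf\bigl\{\nu\|z\|^2+b(z,u(t),z):\
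 z\in K,\ |z|=1,\ u\in\mathcal F,\ t\ge0\bigr\},
\]
with \(\gamma_*=\infty\) if \(K=\{0\}\).  If \(\gamma<\gamma_*\), then large gains
give
\begin{equation}\label{eq:mono}
 |v(t)-u(t)|\le\ee^{-\gamma(t-s)}|v(s)-u(s)|,\qquad t\ge s\ge0,
\end{equation}
for all \(u\in\mathcal F\) and all initial data.  If \(\gamma>\gamma_*\), this
statement is false for every gain.
\end{theorem}

\begin{proof}
For the first assertion it suffices to prove, for large gains, that
\[
 \nu\|e\|^2+\mu(Ir,r)+b(e,u(t),e)\ge\gamma|e|^2,\qquad e\in V.
\]
Suppose this fails for \(\mu_j\to\infty\), \(w_j=u_j(t_j)\), and \(|e_j|=1\).  By
\eqref{eq:lady} and \eqref{eq:adm}, \(e_j\) is bounded in \(V\) and \(r_j\to0\).
A subsequence converges weakly in \(V\) and strongly in \(L^4\) to some \(z\in K\)
with \(|z|=1\).  Since \((e_j-z)\cdot m=r_j\), we can apply \eqref{eq:adm} to
\(e_j-z\) and get \(\mu_j(I_jr_j,r_j)\ge-\frac\nu4\|e_j-z\|^2\).  Moreover,
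\[
 \|e_j\|^2=\|z\|^2+\|e_j-z\|^2+o(1),\qquad b(e_j,w_j,e_j)=b(z,w_j,z)+o(1).
\]
Hence \(\gamma\ge\gamma_*\), a contradiction.  For the second assertion, take
\(e(s)=z\in K\).  The right derivative of \(\frac12|e|^2\) at time \(s\) is
\(-\nu\|z\|^2-b(z,u(s),z)\), whatever the gain.
\end{proof}

\begin{remark}[Comparison with the regimes of \cite{G}]\label{rem:compare}
Kernel-free fields have \(\gamma_*=\infty\).  For Lipschitz \(m\), the
moving-frame identity \cite[Lemma~4.3]{G} gives
\(b(z,u,z)=-\int u\cdot\mathcal A_m|z|^2\,dx\) on \(K\).  Thus \eqref{eq:small},
with an absolute constant in place of \(K_m\), implies \(\gamma_*\ge3\nu/4\).  No
covering is needed.

The explicit gain in \cite[Theorem~5.2]{G} does not need one either.  Each
remaining term in that identity contains an undifferentiated factor \(r\).  It is
either of order zero with a bounded coefficient, or contains one derivative
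\(m\cdot\nabla\) or \(n\cdot\nabla\).  So the weighted logarithmic estimate
\cite[Lemma~4.2]{G} applies directly on \(\T^2\).  The proof of that theorem then
works for every Lipschitz \(m\), with \(K_m\) depending only on
\(\|m\|_{W^{1,\infty}}\).
\end{remark}

\begin{remark}[Decay in \(V\)]
Exponential decay in \(H\) implies exponential decay in \(V\) by the proof of
\cite[Theorem~8.1]{G}.  That proof uses only boundedness of the feedback and
\(\sup_t\int_t^{t+1}|Au|^2<\infty\), which holds for
\(f\in L^\infty(0,\infty;H)\).
\end{remark}

\subsection{Generic failure of synchronization}

A smooth \(T\)-periodic reference solution, possibly steady, is called
\emph{destabilizing} if \(S_u(T,0)\) has an eigenvalue of modulus greater than
one.  Spectra always refer to complexified spaces.

\begin{theorem}[Failure at every large gain]\label{thm:failure}
Let \(u\) be destabilizing.  For each large gain there are \(\delta>0\) and a
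residual set of initial data \(v(0)\in V\) for which
\(\limsup_{t\to\infty}|v(t)-u(t)|\ge\delta\).
\end{theorem}

\begin{proof}
The period map \(\mathcal P:e(0)\mapsto e(T)\) is \(C^1\) on \(H\), and
\(L=D\mathcal P(0)\) is compact by parabolic smoothing.  By
Proposition~\ref{prop:limit} with \(\vartheta=0\), \(L\) converges in norm to the
compact operator \(S_u(T,0)\Pi\) as \(\mu\to\infty\).  For large gains, \(L\)
therefore has an eigenvalue outside the closed unit disc.

Fix such a gain.  There are \(1<\rho_1<\rho_2\) and an \(L\)-invariant splitting
\(H=H_+\oplus H_-\) with \(H_+\ne\{0\}\), such that
\(|Ly|_+\ge\rho_2|y|_+\) and \(|Ly|_-\le\rho_1|y|_-\).  Here \(|y|_\pm\) are
suitable equivalent norms of the two components.  Let
\(\mathcal C=\{|y|_+>|y|_-\}\).  On a small closed ball \(\mathcal N\) about
zero, \(\mathcal P-L\) has a small Lipschitz constant.  So if
\(x,x'\in\mathcal N\) and \(x-x'\in\mathcal C\), then
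\(\mathcal Px-\mathcal Px'\in\mathcal C\) and
\(|\mathcal Px-\mathcal Px'|_+\ge\rho_1|x-x'|_+\).  Consequently, two orbits that
stay in \(\mathcal N\) never differ by an element of \(\mathcal C\).

It suffices to show that each closed set
\[
 W_k=\{x\in V:\ \mathcal P^jx\in\mathcal N\text{ for all }j\ge k\}
\]
has empty interior in \(V\).  Suppose that \(x\) is an interior point, and let
\(v\) be the corresponding nudged solution.  The adjoint of the linearization
along \(v\) has the form \(-y_t+\nu Ay=\mathcal B(t)y\), where
\[
 |\mathcal B(t)y|\le C\bigl(1+\|v(t)\|_{L^\infty}\bigr)\|y\| .
\]
The coefficient lies in \(L^2(0,kT)\), because \(v\) is a strong solution.  Under
this condition backward uniqueness holds \cite{BT}; see also
\cite[Chapter~III, \S6]{T}.  Thus the adjoint of \(D\mathcal P^k(x)\) is
injective, and \(D\mathcal P^k(x)V\) is dense in \(H\).  Choose \(h\in V\) with
\(D\mathcal P^k(x)h\in\mathcal C\).  For small \(\epsilon>0\), we have
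\(x+\epsilon h\in W_k\) and
\(\mathcal P^k(x+\epsilon h)-\mathcal P^kx\in\mathcal C\), a contradiction.
\end{proof}

\section{Closed-leaf geometry and the one-dimensional reduction}
\label{sec:geometry}

From now on \(m\) is smooth.  We write \(m=(\cos\theta,\sin\theta)\) locally; the
derivatives of \(\theta\) are globally defined.  The orbits of \(n=m^\perp\) are
called \emph{leaves}, and \(\Omega\) is the interior of the union of the closed
leaves.

\subsection{The space of closed leaves}

\begin{lemma}\label{lem:leaves}
The closed leaves are noncontractible, are homologous up to sign, and have
bounded lengths.  Their union is closed.  The leaves in \(\Omega\) are the fibres
of a smooth circle bundle over a one-manifold \(\Sigma\).  Either every component
of \(\Sigma\) is an open interval, or \(\Sigma\) is a circle and \(\Omega=\T^2\).
\end{lemma}

\begin{proof}
A contractible closed leaf would enclose a zero of \(n\).  Disjoint
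noncontractible simple closed curves on \(\T^2\) are homologous up to sign.  Fix
a closed leaf \(\Gamma\).  Every other closed leaf separates the annulus
\(\T^2\setminus\Gamma\).  It therefore crosses a transversal arc in this annulus
at most once, since all crossings have the same direction.  Cover \(\T^2\) by
finitely many flow boxes.  The leaf \(\Gamma\) cuts their central transversals
into finitely many arcs, so the lengths of closed leaves are bounded above.  They
are also at least \(2\pi\).  Hence a limit of periodic points is periodic.

The return map \(P\) of a closed leaf is increasing and fixes the base point.  If
\(P(y)\ne y\) for a nearby \(y\), then its iterates under \(P\) or \(P^{-1}\) form
an infinite strictly monotone sequence, and the leaf through \(y\) is not closed.
Thus \(P\) is locally the identity at every leaf in \(\Omega\), which gives the
bundle structure.  A circle in \(\Sigma\) corresponds to a compact open subset of
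\(\T^2\).
\end{proof}

Orient all closed leaves in one homology class \(\mathbf k\in\Z^2\setminus\{0\}\),
and let \(\ell\) be arclength.  On each component of \(\Sigma\) there is a
coordinate \(\xi\), unique up to a constant and multivalued on a circle, such that
\(\nabla^\perp\xi\) is positively tangent to the leaves and
\begin{equation}\label{eq:norm}
 \oint\varrho\,d\ell=1\quad\text{on every leaf},\qquad\varrho:=|\nabla\xi| .
\end{equation}
Put \(N=\nabla\xi/\varrho=\pm m\).  Since \(\nabla\cdot(\varrho n)=0\), the
derivative \(\partial_\ell\log\varrho\) is bounded.  The bound on lengths then
gives \(C^{-1}\le\varrho\le C\) on \(\Omega\).  By the coarea formula, \(\Sigma\)
has finite length \(|\Sigma|=\int_\Omega\varrho^2\,dx\).  We also have
\begin{equation}\label{eq:frame}
 \oint\frac{\Delta\xi}\varrho\,d\ell=0,\qquad
 \partial_\ell\theta=\nabla\cdot N,\qquad
 \partial_N\theta=\partial_\ell\log\varrho .
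\end{equation}
The first identity follows from \eqref{eq:norm} and the divergence theorem.  The
second is a direct computation, and the third expresses that \(\varrho N\) is
curl-free.

\begin{lemma}[Harmonic and straight leaves]\label{lem:angle}\leavevmode
\begin{enumerate}
\item[(i)] The following are equivalent: \(\Delta\theta=0\) in \(\Omega\);
\(\Delta\xi=0\) in \(\Omega\); \(\Delta\xi\) is constant on each leaf of
\(\Omega\).
\item[(ii)] We have \(\nabla m=0\) in \(\Omega\) if and only if both \(\varrho\)
and \(\Delta\xi\) are constant on each leaf of \(\Omega\).
\item[(iii)] If \(\Omega=\T^2\) and \(\Delta\theta=0\), then \(m\) is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The last two conditions in (i) are equivalent by \eqref{eq:frame}.  If
\(\Delta\xi=0\), then \(\partial_1\xi-i\partial_2\xi\) is holomorphic and nonzero,
with argument \(-\theta\) modulo \(\pi\).  So \(\theta\) is harmonic.  Conversely,
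if \(\theta\) is harmonic, then locally \(\ee^{\chi-i\theta}\) is holomorphic for
some real \(\chi\).  Thus \(\ee^\chi m\) is the gradient of a harmonic function,
necessarily of the form \(F(\xi)\) with \(F'\ne0\).  Then
\(\Delta\xi/\varrho^2=-F''/F'\) is constant along leaves, and it vanishes by
\eqref{eq:frame}.

If \(\varrho\) and \(\Delta\xi=\partial_N\varrho+\varrho\nabla\cdot N\) are
constant on leaves, then so is the curvature \(\nabla\cdot N\).  It vanishes,
because the leaves are noncontractible.  Now \eqref{eq:frame} gives
\(\nabla\theta=0\).  The converse in (ii) follows from (i) and \eqref{eq:frame}.
In (iii), \(\nabla\xi\) is harmonic on \(\T^2\), hence constant.
\end{proof}

\subsection{The reduced equation in leaf coordinates}

\begin{lemma}[Structure of invisible currents]\label{lem:structure}
The space \(K\) embeds compactly in \(C(\T^2)\), and
\begin{equation}\label{eq:bounded}
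 |c_u(z,\phi)|\le C\|u\|\,\|z\|\,|\phi|,\qquad z,\phi\in K.
\end{equation}
Every \(z\in K\) vanishes outside \(\Omega\).  In \(\Omega\) it equals
\(g(\xi)\nabla^\perp\xi\), where \(g\in C_0(\Sigma)\cap H^1_{\rm loc}(\Sigma)\)
and \(\int_\Sigma g\,d\xi=0\).  Every mean-zero \(g\in C_c^\infty(\Sigma)\) arises
in this way, and \(z\mapsto g\) extends to an isometry of \(\Kb\) onto the
mean-zero subspace \(L^2_0(\Sigma)\).
\end{lemma}

\begin{proof}
In a flow box with transverse coordinate \(y\), a solenoidal field parallel to
\(n\) has the form \(\chi(y)\nabla^\perp y\).  For \(z\in K\), the function
\(\chi\) is in \(H^1\) of one variable.  This gives the compact embedding.  The
trace theorem on the curves \(y=\text{const}\) gives
\(\int|u|^2|\phi|^2\le C\|u\|^2|\phi|^2\), and \eqref{eq:bounded} follows from
Lemma~\ref{lem:cancel}.

Write \(z=\nabla^\perp\psi\) with \(\psi\in C^1(\T^2)\).  In each box \(\psi\)
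depends only on \(y\), so its critical values form a null set by the
one-dimensional Sard lemma.  Its regular level sets consist of closed leaves.
Closed leaves are therefore dense in the open set \(\{z\ne0\}\).  By
Lemma~\ref{lem:leaves}, this set is contained in \(\Omega\).  The representation
follows, and \(g\in C_0(\Sigma)\) because \(z\) is continuous and
\(\varrho\ge C^{-1}\).  Finally, the coarea formula gives
\[
 |z|^2=\int_\Sigma g^2\,d\xi,\qquad
 \int_{\T^2}z\,dx=2\pi\mathbf k\int_\Sigma g\,d\xi .
\]
This proves the remaining assertions.
\end{proof}

Let \(z,\phi\) correspond to \(g,h\), with \(h\in C_c^\infty(\Sigma)\).  Then
\(\omega_z=\varrho^2g'+g\Delta\xi\).  Using \(\ip z\phi=(\omega_z,\omega_\phi)\),
Lemma~\ref{lem:cancel}, and the coarea formula, we find
\begin{equation}\label{eq:forms}
 \ip z\phi=\langle\mathcal Lg,h\rangle,\qquad
 c_u(z,\phi)=\int_\Sigma(\alpha g'+\beta g)h\,d\xi .
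\end{equation}
The formula for \(c_u\) holds for all \(\phi\in K\).  Here
\[
 \mathcal Lg=-(ag')'+pg,\qquad a=\oint\varrho^3\,d\ell,\qquad
 p=\oint\frac{(\Delta\xi)^2}\varrho\,d\ell
 -\Bigl(\oint\varrho\Delta\xi\,d\ell\Bigr)',
\]
and, for \(u=\nabla^\perp\Phi\),
\begin{equation}\label{eq:ab}
\begin{aligned}
 \alpha&=\oint\varrho^2\,u\cdot N\,d\ell
        =\oint\Phi\,\partial_\ell(\varrho^2)\,d\ell,\\
 \beta&=\oint\Delta\xi\;u\cdot N\,d\ell
       =\oint\Phi\,\partial_\ell(\Delta\xi)\,d\ell .
\end{aligned}
\end{equation}
For smooth \(g\), the identity \(\Delta z=\nabla^\perp\omega_z\) also gives
\(\mathcal Lg=-\oint\partial_N\omega_z\,d\ell\).  Solutions of
\eqref{eq:reduced} thus satisfy
\begin{equation}\label{eq:1d}
 g_t+\nu\mathcal Lg+\alpha g'+\beta g=\lambda(t),\qquad\int_\Sigma g\,d\xi=0,
\end{equation}
with one multiplier \(\lambda(t)\) common to all components of \(\Sigma\).

We shall repeatedly use the following consequence of \eqref{eq:ab}: for
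\(\zeta\in C_c^\infty(\Sigma)\), replacing \(\Phi\) by \(\zeta(\xi)\Phi\) replaces
\((\alpha,\beta)\) by \((\zeta\alpha,\zeta\beta)\).

\section{Synchronization in the harmonic regime}\label{sec:harmonic}

\begin{theorem}[Stability at every Reynolds number]\label{thm:harmonic}
Suppose that \(\Delta\theta=0\) in \(\Omega\).  For every \(U\) there are
\(C,\gamma>0\) such that
\[
 \|S_u(t,s)\|_{\mathcal L(\Kb)}\le C\ee^{-\gamma(t-s)},
 \qquad u\in\mathcal U_U,\quad t\ge s\ge0.
\]
\end{theorem}

\begin{proof}
If \(\Omega=\emptyset\), then \(K=\{0\}\).  If \(\Omega=\T^2\), then \(m\) is
constant, \(c_u=0\) on \(K\), and the energy identity gives the claim.  We may
thus assume that all components of \(\Sigma\) are intervals.  Let \(\Sigma^*\) be
the one-point compactification of \(\Sigma\), and set \(g=0\) at infinity.  The
oscillation \(\osc g=\max g-\min g\) over \(\Sigma^*\) is a norm on \(K\),
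equivalent to \(\|z\|_{L^\infty}\).

By \eqref{eq:bounded}, the term \(c_u\) is a bounded map from \(K\) to \(\Kb\).
The usual parabolic estimates therefore give \(\|z(s+1)\|\le C|z(s)|\), uniformly
over \(\mathcal U_U\).  They also show that a solution with \(z(0)\in K\) belongs
to \(C([0,1];K)\cap H^1(0,1;H)\).  We claim that, for such a solution,
\begin{equation}\label{eq:strict}
 \osc g(1)<\osc g(0)\qquad\text{unless }g(1)=0.
\end{equation}

By Lemma~\ref{lem:angle}, \(p=\beta=0\).  The trace theorem shows that \(\alpha\)
is locally bounded, uniformly in time.  Testing \eqref{eq:1d} with one function
of nonzero integral gives \(\lambda\in L^2(0,1)\).  Hence
\(G=g-\int_0^t\lambda\) is continuous on \([0,1]\times\Sigma^*\) and is a weak
solution of
\[
 G_t-\nu(aG')'+\alpha G'=0\qquad\text{in }(0,1)\times\Sigma.
\]
Suppose that \(g(1)\ne0\).  By uniqueness, \(g(t)\ne0\) for all \(t\le1\), so
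\(g(t)\) takes both signs.  If \(G\) attains its maximum over
\([0,1]\times\Sigma^*\) at \((t_*,\xi_*)\) with \(t_*>0\), then
\(g(t_*,\xi_*)>0\).  In particular, \(\xi_*\in\Sigma\).  The strong maximum
principle holds for weak solutions with locally bounded drift, by the Harnack
inequality \cite{AS}.  It makes \(g(t_*)\) a positive constant on the component
of \(\xi_*\), which contradicts \(g(t_*)\in C_0(\Sigma)\).  Hence
\(\max G(1)<\max G(0)\).  The same argument for \(-G\) proves \eqref{eq:strict}.

Next we show that \(\osc g(2)\le q\osc g(0)\), with \(q<1\) independent of
\(u\in\mathcal U_U\) and \(z(0)\in K\).  Otherwise, by \eqref{eq:strict}, there
are solutions \(z_j\) for flows \(u_j\) with
\[
 \osc g_j(0)=1,\qquad\osc g_j(1)\le1,\qquad\osc g_j(2)\to1 .
\]
The sequences \(z_j(1)\) and \(z_j(2)\) are bounded in \(K\), so after extraction
they converge uniformly to elements of \(K\).  By
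Proposition~\ref{prop:limit}(i), the limits are the values of one solution for a
weak-\(*\) limit \(u\in\mathcal U_U\).  This solution has
\(\osc g(1)\le1=\osc g(2)\), contrary to \eqref{eq:strict} on \([1,2]\).

Now iterate the contraction from time \(s+1\).  Since
\(C^{-1}|z|\le\osc g\le C\|z\|\), the smoothing estimate and \eqref{eq:energy}
give the theorem.
\end{proof}

\section{Loss of synchronization in the non-harmonic regime}
\label{sec:nonharmonic}

\subsection{Two instability mechanisms}

\begin{lemma}[Coupling without drift]\label{lem:potential}
Suppose that, for some smooth \(\Phi\), we have \(\alpha\equiv0\) and
\(\beta\ne0\) on an open interval \(J\subset\Sigma\).  Then there is a steady
destabilizing flow.
\end{lemma}

\begin{proof}
Take \(0\ne\eta\in C_c^\infty(J)\) and \(u=-M\nabla^\perp(\eta^2\Phi/\beta)\).
Then \(c_u(z,\phi)=-M\int\eta^2gh\,d\xi\) is symmetric.  For large \(M\), the
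form \(\nu\|z\|^2+c_u(z,z)\) takes a negative value on \(K\).  The associated
self-adjoint operator has compact resolvent, so it has a negative eigenvalue.
\end{proof}

The second mechanism comes from the constraint in \eqref{eq:1d}.  Let \(\kappa\)
be smooth on \(J\), and let \(\zeta\in C_c^\infty((0,1)\times J)\).  Consider the
inviscid equation
\begin{equation}\label{eq:inviscid}
 g_t+\zeta(g'+\kappa g)=\lambda_t(g)\mathbf1,\qquad
 \lambda_t(g)=\frac1{|\Sigma|}\int_\Sigma(\zeta\kappa-\zeta')g\,d\xi .
\end{equation}
It is a rank-one perturbation of a transport equation.  It is well posed in
\(L^2(\Sigma)\) and conserves \(\int g\).

\begin{lemma}[Amplification by a closed loop]\label{lem:loop}
Suppose that \(\kappa\) has no zero in \(J\).  For a suitable \(\zeta\), the
time-one map \(\mathcal M\) of \eqref{eq:inviscid} on \(L^2_0(\Sigma)\) has an
eigenvalue of modulus greater than one, and \(\mathcal M-\Id\) is compact.
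\end{lemma}

\begin{proof}
Take \(0\ne\eta\in C_c^\infty(J)\) and a small \(\delta>0\).  Consider the
travelling wave of diffeomorphisms
\[
 Y_t(y)=y+\delta\eta(y)\sin(y-2\pi t),
\]
and define \(\zeta\) by \(\zeta(t,Y_t(y))=\partial_tY_t(y)\).  The flow
\(X_t=Y_t\circ Y_0^{-1}\) of \(\zeta\) returns to the identity at \(t=1\).  By
periodicity, \(\int_0^1\kappa(Y)\partial_tY\,dt=0\).  Therefore
\[
 \int_0^1\!\!\int\zeta\kappa\,d\xi\,dt
 =\int_0^1\!\!\int\kappa(Y)\,\partial_tY\,(\partial_yY-1)\,dy\,dt
 =-\pi\delta^2\int\eta^2\kappa\,dy+O(\delta^3)\ne0 .
\]
Running the loop backward if necessary, we make this integral positive.  A change
of time parameter makes \(\zeta\) vanish near \(t=0\) and \(t=1\) without changing
the integral.

Let \(Q_t\) be the propagator of \(g_t+\zeta(g'+\kappa g)=0\).  With
\(w=\exp\int\kappa\), it is given by \((wQ_tg)\circ X_t=wg\) on \(J\), and it is
the identity elsewhere.  In particular, \(Q_1=\Id\).  If \(g\) solves
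\eqref{eq:inviscid}, then \(G=Q_t^{-1}g\) solves
\[
 G_t=\lambda_t(Q_tG)\,Q_t^{-1}\mathbf1 .
\]
The generator has rank at most one, is continuous in trace norm, and has trace
\(\lambda_t(\mathbf1)\).  Hence the time-one map on \(L^2(\Sigma)\) differs from
the identity by a trace-class operator.  By Liouville's formula, its Fredholm
determinant is
\[
 \exp\int_0^1\lambda_t(\mathbf1)\,dt
 =\exp\Bigl(\frac1{|\Sigma|}\int_0^1\!\!\int\zeta\kappa\,d\xi\,dt\Bigr)>1 .
\]
This determinant is the product of the eigenvalues \cite[Chapter~3]{S}, so one
eigenvalue has modulus greater than one.  Its eigenvector has mean zero, because
the mean is conserved.
\end{proof}

\subsection{Time-periodic destabilizing flows}

\begin{theorem}\label{thm:periodic}
If \(\Delta\theta\not\equiv0\) in \(\Omega\), there is a smooth time-periodic
destabilizing flow.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:angle}, \(\Delta\xi\) is nonconstant on some leaf.  By
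\eqref{eq:ab}, there is a smooth \(\Phi\) with \(\beta\ne0\) on an open interval
\(J\).  If \(\alpha\equiv0\) on \(J\), we apply Lemma~\ref{lem:potential}.
Otherwise we shrink \(J\) so that \(\alpha\ne0\) there, and we put
\(\kappa=\beta/\alpha\).  Take \(\zeta\) and \(\mathcal M\) from
Lemma~\ref{lem:loop}.  The flow \(\tilde u=\nabla^\perp(\zeta\Phi/\alpha)\)
produces the coefficients \((\zeta,\zeta\kappa)\) in \eqref{eq:1d}.

Let \(u\) be the smooth flow of period \(2\tau+\epsilon\) that equals
\(\epsilon^{-1}\tilde u((t-\tau)/\epsilon)\) on \([\tau,\tau+\epsilon]\) and
vanishes during the rest of \([0,2\tau+\epsilon]\).  Its reduced period map is
\(E_\tau\mathcal M_\epsilon E_\tau\).  Here \(E_\tau=S_0(\tau,0)\) is a compact
self-adjoint contraction, and \(\mathcal M_\epsilon\) is the time-one map of the
reduced equation for \(\tilde u\) with viscosity \(\epsilon\nu\).  We choose first
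\(\tau\) and then \(\epsilon\).

\emph{Choice of \(\tau\).}  Write \(\mathcal M=\Id+F\).  Let
\(D\subset\{|w|>1\}\) be a closed disc centred at an eigenvalue \(w_0\) and
containing no other spectrum of \(\mathcal M\).  For \(w\in D\),
\[
 w-E_\tau\mathcal ME_\tau=(w-E_{2\tau})\bigl(\Id-F_\tau(w)\bigr),\qquad
 F_\tau(w)=(w-E_{2\tau})^{-1}E_\tau FE_\tau .
\]
As \(\tau\to0\), the self-adjoint contractions \(E_\tau\) tend strongly to
\(\Id\).  Since \(F\) is compact, \(F_\tau(w)\to(w-1)^{-1}F\) in norm, uniformly
on \(D\).  So the inverses of \(\Id-F_\tau(w)\) are uniformly bounded on
\(\partial D\) for small \(\tau\).  If they existed throughout \(D\) along a
sequence \(\tau\to0\), the maximum modulus principle would bound them at \(w_0\).
This is impossible, since the limit operator has a kernel there.  We can thus fix
\(\tau>0\) such that the compact operator \(E_\tau\mathcal ME_\tau\) has an
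eigenvalue in \(D\).

\emph{Choice of \(\epsilon\).}  Fix an initial value in \(L^2_0(\Sigma)\), and let
\(z^\epsilon\) be the solution with viscosity \(\epsilon\nu\), with profile
\(g^\epsilon\).  Since
\(c_{\tilde u}(z,z)=\int(\zeta\kappa-\frac12\zeta')g^2\,d\xi\), the energy
identity bounds \(\sup_t|z^\epsilon|^2+\epsilon\int_0^1\|z^\epsilon\|^2\)
uniformly.  For mean-zero \(h\in C_c^\infty(\Sigma)\), the functions
\((g^\epsilon(t),h)\) are therefore equicontinuous, and the viscous term tends to
zero.  Along a subsequence, \(g^\epsilon(t)\) converges weakly for every \(t\).
The limit is a bounded, weakly continuous curve in \(L^2_0(\Sigma)\) with
\[
 \frac d{dt}(g,h)=\int_\Sigma g\,\bigl((\zeta h)'-\zeta\kappa h\bigr)\,d\xi .
\]
Choose \(h_j\in C_c^\infty(\Sigma)\) equal to one near the spatial support of
\(\zeta\), with \(h_j\to\mathbf1\) in \(L^2\).  For arbitrary
\(h\in C_c^\infty(\Sigma)\), test with \(h-(\int h/\int h_j)h_j\) and let
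\(j\to\infty\).  This shows that \(g\) solves \eqref{eq:inviscid} in
distributions.  By uniqueness for the transport equation and Duhamel's formula,
\(g(1)=\mathcal Mg(0)\).

Thus \(\mathcal M_\epsilon\to\mathcal M\) in the weak operator topology.  Since
\(E_\tau\) is compact,
\(E_\tau\mathcal M_\epsilon E_\tau\to E_\tau\mathcal ME_\tau\) in norm.  The
eigenvalue outside the closed unit disc persists for small \(\epsilon\).
\end{proof}

\subsection{Steady destabilizing flows in the regular resonant regime}

Every regular resonant field in the sense of \cite{G} has \(\Omega=\T^2\).

\begin{theorem}\label{thm:steady}
If \(\Omega=\T^2\) and \(m\) is not constant, there is a smooth steady
destabilizing flow.
\end{theorem}

\begin{proof}
We may assume that Lemma~\ref{lem:potential} applies to no \(\Phi\) and \(J\).

\emph{Step 1: the leaves carry a steady Euler flow.}  Let \(O\subset\Sigma\) be
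the open set of leaves on which \(\varrho\) is nonconstant.  If \(O\) were empty,
every \(\Phi\) would have \(\alpha\equiv0\), and hence \(\beta\equiv0\).  Then
\(m\) would be constant by Lemma~\ref{lem:angle}.  So \(O\ne\emptyset\).

On each leaf, \(\partial_\ell(\varrho^2)\) and \(\partial_\ell(\Delta\xi)\) are
linearly dependent.  Otherwise there are \(\Phi_1,\Phi_2\) with
\(\alpha_2\beta_1-\alpha_1\beta_2\ne0\) on an interval, and
Lemma~\ref{lem:potential} applies to \(\alpha_2\Phi_1-\alpha_1\Phi_2\).  Hence
\[
 \Delta\xi=\kappa(\xi)\varrho^2+\kappa_1(\xi)\qquad\text{over }O,
\]
with smooth \(\kappa,\kappa_1\), and \(\beta=\kappa\alpha\) there for every
\(\Phi\).  Let \(J\) be a component of \(O\), or its universal cover \(\R\) if
\(O=\Sigma\).  On \(J\), put \(g_0=\exp(-\int\kappa)\) and
\(z_0=g_0\nabla^\perp\xi\).  The vorticity \(\omega_0=\kappa_1g_0\) of \(z_0\)
depends only on \(\xi\).  By \eqref{eq:norm}, \eqref{eq:frame}, and the second
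formula for \(\mathcal L\),
\begin{equation}\label{eq:g0}
 \mathcal Lg_0=-\omega_0',\qquad g_0'=\omega_0\oint\frac{d\ell}\varrho .
\end{equation}

\emph{Step 2: \(\omega_0'>0\) somewhere.}  Suppose not.  By \eqref{eq:g0}, \(g_0\)
is then a positive concave function of the area coordinate, whose differential is
\((\oint d\ell/\varrho)\,d\xi\).  If \(J=\R\), it is constant.  Then
\(\kappa=\kappa_1=0\), so \(\Delta\xi=0\) and \(m\) is constant, a contradiction.

Otherwise \(J\) is a bounded interval, so \(g_0\) is bounded.  On the annulus over
\(J\) we have the identity of \cite{HN},
\[
 \nabla\cdot(|z_0|^2\nabla\theta)=z_0^\perp\cdot\Delta z_0
 =z_0\cdot\nabla\omega_0=0 .
\]
The angle \(\theta\) is single-valued on this annulus, because a noncontractible
simple closed curve on a flat torus has turning number zero.  Multiply by
\(\theta\) and integrate over an exhausting family of subannuli bounded by leaves.
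The limiting leaves are not in \(O\), so \(\partial_N\theta=0\) on them by
\eqref{eq:frame}.  Since \(g_0\) is bounded, the boundary terms tend to zero.
Thus \(\nabla\theta=0\) on the annulus.  By \eqref{eq:frame}, \(\varrho\) is
constant on its leaves, contrary to the definition of \(O\).

\emph{Step 3: a growing mode.}  Choose a short interval \([\xi_1,\xi_2]\) in
\(J\), a number \(\gamma>0\), and a smooth \(\Phi\), such that
\(\nu\omega_0'>\gamma g_0\) and \(\alpha\ne0\) on \([\xi_1,\xi_2]\).  There
\[
 (\nu\mathcal L+\gamma)(g_0G)=-g_0\,\mathcal DG,\qquad
 \mathcal DG=\nu aG''+p_1G'+p_0G,
\]
where \(p_1\) is smooth and \(p_0=\nu\omega_0'/g_0-\gamma>0\).

Solve \((\nu\mathcal L+\gamma)g=0\) on a neighbourhood of the complementary arc
of the circle \(\Sigma\).  The solution space is two-dimensional, so we can
arrange that \(G=g/g_0\) has \(G'\ne0\) at both \(\xi_1\) and \(\xi_2\).  Extend
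\(G\) smoothly across \((\xi_1,\xi_2)\) with the following properties:
\begin{itemize}
\item its critical points are finitely many positive maxima and negative minima,
with at least one of each;
\item \(\mathcal DG=0\) near each critical point and near both endpoints.
\end{itemize}
This is possible because \(p_0>0\).  Indeed, a local solution of
\(\mathcal DG=0\) with \(G'=0\) at a given point has a nondegenerate maximum
there if its value is positive, and a nondegenerate minimum if it is negative.
We take such germs with large alternating values and join them, and the two
endpoint germs, by arcs on which \(G'\ne0\).

We next adjust the mean.  Near one maximum, choose a compactly supported
\(G_+\ge0\) that agrees with \(G\) near the maximum and satisfies
\(G_+'G'\ge0\).  Choose \(G_-\le0\) in the same way near one minimum.  Adding
nonnegative multiples of \(G_\pm\) preserves both listed properties, and it lets
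us achieve \(\int_\Sigma g\,d\xi=0\).

Now \(\zeta=\mathcal DG/G'\) extends by zero to an element of
\(C_c^\infty(\xi_1,\xi_2)\).  Since \(g'+\kappa g=g_0G'\), we have
\[
 (\nu\mathcal L+\gamma)g+\zeta(g'+\kappa g)=0\qquad\text{on }\Sigma .
\]
So \(\ee^{\gamma t}g\) solves the reduced equation for the steady flow
\(u=\nabla^\perp(\zeta\Phi/\alpha)\).
\end{proof}

\section{Classification of smooth projection fields}\label{sec:class}

\subsection{The classification theorem}

Call \(m\) \emph{universal} if, for every \(U\), statement (b) of
Theorem~\ref{thm:criterion} holds for the family of all reference solutions in
\(\mathcal U_U\).

\begin{theorem}[Classification]\label{thm:main}
Let \(m\) be a smooth unit field on \(\T^2\), and let \(\nu>0\).
\begin{enumerate}
\item[(i)] The field \(m\) is universal if and only if \(\Delta\theta=0\) in
\(\Omega\).  If this condition fails, there is a smooth time-periodic reference
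solution such that, for each large gain, \(|v(t)-u(t)|\not\to0\) for a residual
set of \(v(0)\in V\).
\item[(ii)] If \(\Omega=\T^2\), then \(m\) is universal if and only if it is
constant.  The counterexample in \textup{(i)} can then be chosen steady.
\item[(iii)] If \(\nabla m=0\) in \(\Omega\), then for every \(U\) and
\(\gamma<\nu\), large gains give \eqref{eq:mono} for all reference solutions in
\(\mathcal U_U\) and all initial data.  Otherwise there is a smooth steady flow
and an initial state for which \(|v-u|\) initially increases, whatever the gain.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency in (i) follows from Theorems~\ref{thm:harmonic}
and~\ref{thm:criterion}.  The failure statement follows from
Theorems~\ref{thm:periodic} and~\ref{thm:failure}.  For (ii), use
Lemma~\ref{lem:angle}(iii) and Theorems~\ref{thm:steady} and~\ref{thm:failure}.

If \(\nabla m=0\) in \(\Omega\), then \(\alpha=\beta=0\) for every \(u\), by
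Lemma~\ref{lem:angle}(ii).  So \(\gamma_*\ge\nu\), and
Theorem~\ref{thm:monotone} applies.  Otherwise some \(\Phi\) has
\((\alpha,\beta)\ne(0,0)\) on a leaf.  Choose \(\zeta\in C_c^\infty(\Sigma)\) so
that \(\zeta\beta-\frac12(\zeta\alpha)'\) is negative on an interval.  Take a
nonzero mean-zero test function \(g\) supported there.  For
\(u=M\nabla^\perp(\zeta\Phi)\), formula \eqref{eq:forms} gives
\[
 b(z,u,z)=M\int_\Sigma\bigl(\zeta\beta-\tfrac12(\zeta\alpha)'\bigr)g^2\,d\xi
 <-\nu\|z\|^2
\]
when \(M\) is large.  Take \(v(0)=u+z\).
\end{proof}

\begin{corollary}[Analytic fields]\label{cor:analytic}
Let \(m\) be real-analytic.  If \(m\) is constant or has a leaf that is not
closed, then large gains synchronize every reference solution, monotonically and
from all initial data.  For every other \(m\), there is a steady flow for which
each large gain fails from a residual set of initial data.
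\end{corollary}

\begin{proof}
A leaf in \(\partial\Omega\) would be closed and a limit of closed leaves.  Its
analytic return map would have a nonisolated fixed point, and so would be the
identity.  The leaf would then lie in \(\Omega\).  Hence \(\Omega\) is empty or
equals \(\T^2\), and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Examples}

\begin{example}[A curved universal field]
Let \(\chi\) be smooth and \(2\pi\)-periodic, with \(\chi(x_1)=\ee^{x_1}\) on
\([-2,2]\).  For small \(\varepsilon>0\), the functions
\(y=x_1+\varepsilon\chi(x_1)\sin x_2\) and \(x_2\) are coordinates on \(\T^2\).
In these coordinates, let \(n\) be the direction of
\(\partial_{x_2}+\varsigma(y)\partial_y\), where \(\varsigma\ge0\) is smooth and
periodic and vanishes exactly on \([-1,1]\) modulo \(2\pi\).  Then
\(\Omega=\{|y|<1\}\), where \(y\) is harmonic and has curved level lines.  Thus
\(m\) is universal.  It is neither kernel-free nor regular resonant, and by
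Theorem~\ref{thm:main}(iii) its universality cannot come from monotonicity of the
energy.
\end{example}

\begin{example}[The exact threshold for Kolmogorov flow]\label{ex:kolmogorov}
Consider the field of \cite[Example~3.7]{G}, namely \(m=\nabla y/|\nabla y|\) with
\(y=x_1-\varepsilon\sin x_2\) and \(0<\varepsilon\le\frac12\).  Let
\[
 u=(-\sigma\sin x_2,0),\qquad f=\nu u,\qquad\sigma>0 .
\]
The invisible currents are \(z=g(y)\nabla^\perp y\), with \(g\) periodic and of
mean zero.  We have
\[
 \omega_z=(1+\varepsilon^2\cos^2x_2)g'+\varepsilon g\sin x_2,
 \qquad u\cdot\nabla y=-\sigma\sin x_2 .
\]
The coordinates \((y,x_2)\) have Jacobian one.  Averaging in \(x_2\) and using
Lemma~\ref{lem:cancel} turns the reduced equation into
\[
 \Bigl(1+\frac{\varepsilon^2}2\Bigr)g_t
 =\nu\Bigl(1+\varepsilon^2+\frac{3\varepsilon^4}8\Bigr)g''
 +\frac{\sigma\varepsilon-\nu\varepsilon^2}2\,g .
\]
It is self-adjoint, and its least stable modes are \(\cos y\) and \(\sin y\).  Put
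\[
 \sigma_c=\frac\nu\varepsilon\Bigl(2+3\varepsilon^2+\frac34\varepsilon^4\Bigr).
\]
If \(\sigma<\sigma_c\), large gains synchronize exponentially from all initial
data, by Theorem~\ref{thm:monotone}.  If \(\sigma>\sigma_c\), every large gain
fails generically, by Theorem~\ref{thm:failure}.

Here \(|u|=\sqrt2\,\pi\sigma\) and \(\|\mathcal A_m\|_{L^\infty}=\varepsilon\), so
failure occurs whenever \(|u|\,\|\mathcal A_m\|_{L^\infty}\ge14\nu\).  Condition
\eqref{eq:small} is therefore sharp up to a constant factor, even for fields
arbitrarily close to a constant.  On the other hand, \(f\) is a first Stokes
eigenfunction, so by Marchioro's theorem \cite{M} every solution with \(\mu=0\)
converges to \(u\).  The failure is caused by the feedback itself.
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

At large gain, the behaviour of projectional nudging is decided by a linear
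equation on the invisible currents.  For smooth fields these currents are
supported on the bands of closed leaves, and the rest of the torus imposes no
condition.  Straight bands give monotone synchronization, harmonic bands give
synchronization through a maximum principle, and any other band can be
destabilized.  This answers the classification problem of \cite{G} for smooth
fields and bounded time-dependent forces.  For analytic fields,
Corollary~\ref{cor:analytic} answers it with time-independent forces and
arbitrary initial data.

Three points are not settled here.  First, in Theorem~\ref{thm:criterion}, and
hence for curved harmonic bands, the gain depends on a bound for the initial
error.  We do not know whether one gain works for all initial data.  Second, when
\(\emptyset\ne\Omega\ne\T^2\), our counterexample may need a time-periodic force,
and time-independent forces alone might admit more fields.  Third, apart from
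Remark~\ref{rem:compare}, the thresholds \(\mu_0\) come from compactness and are
not explicit.  The negative results concern large gains only, and
Example~\ref{ex:kolmogorov} shows that this restriction cannot be omitted from
Theorem~\ref{thm:failure}.

\end{document}
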